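# Lossless Linear Analog Compression by Threshold Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the achievability theorem of Alberti, Bölcskei, De Lellis, Koliander, and Riegler. The theorem says that a random vector $\mathsf{x}\in\mathbb{R}^m$ concentrated on a set of lower modified Minkowski dimension less than $n$ can be recovered from $A\mathsf{x}$, by a Borel decoder and with zero error probability, for Lebesgue almost all $A\in\mathbb{R}^{n\times m}$. Our decoder runs through a fixed list of codewords, accepts those that match the measurements within prescribed tolerances, and returns their limit. It is Borel by construction, and a single expectation shows that it is correct. The proof needs no null-space property, no measurability of projections, and no measurable selection or inversion.

## I. Introduction

Analog compression, as formulated by Wu and Verdú [1], asks how many linear measurements are needed to determine a random vector $\mathsf{x}\in\mathbb{R}^m$. Alberti, Bölcskei, De Lellis, Koliander, and Riegler [2] studied this question for fixed $m$ and zero error probability, in the following form.

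*Property P1:* Lebesgue almost all (a.a.) matrices $A\in\mathbb{R}^{n\times m}$ admit a Borel map $g_A\colon\mathbb{R}^n\to\mathbb{R}^m$ with $\operatorname{P}[g_A(A\mathsf{x})\neq\mathsf{x}]=0$.

Their main result [2, Thm. 1] is that P1 holds once $n$ exceeds the lower modified Minkowski dimension of some set of probability one. The proof appeared in [3]. It combines a version of the probabilistic null-space property of Stotz, Riegler, and Bölcskei [4] with Fubini's theorem and a separate construction of a measurable decoder.

The simplest earlier proof known to us is due to Barański, Gutman, and Śpiewak [5, Thm. 3.1]. They establish almost sure injectivity, assuming only that the set has zero $n$-dimensional Hausdorff measure. Later work treats the regularity of the inverse [6] and, more generally, distributions whose typical projections are singular [7].

Both [3] and [5] show that, typically, no other point of the set has the same measurements as $\mathsf{x}$. This statement quantifies over uncountably many points. Further arguments are therefore needed to make it measurable and to turn it into a Borel decoder.

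*Contributions.* We prove [2, Thm. 1] in full by writing down the decoder first. It involves only countably many inequalities, so the measurability questions do not arise. Its error analysis is the single estimate (3) below. The Hausdorff measure version of the theorem and the null-space property follow from the same estimate. For completeness, we also include a short proof of the converse [2, Thm. 2]. The theorems are known, and the contribution is the proof of Theorem 1.

Several ingredients come from earlier work. Testing a list of candidates against the output of a random encoder is the idea of random binning [8]. Jalali and Maleki [9] use a finite codebook and a union bound for approximate recovery from Gaussian measurements. Summing small-ball probabilities over a cover is the core of [3]–[5] and of the work of Hunt and Kaloshin [10], and our final use of Fubini's theorem is as in [3], [5]. Covers that catch each point infinitely often are a classical description of Hausdorff null sets [11]. What we have not found in the literature is the decoder defined as the limit of accepted codewords, together with the weighted sum that proves its convergence.

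*Notation.* Random quantities are set in sans-serif type. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\|x\|_0$ for the size of the support of $x$, and $\mathscr{H}^n$ for $n$-dimensional Hausdorff measure.

## II. Achievability

We first recall the notion of dimension used in [2].

**Definition 1.** For a non-empty bounded set $\mathcal{U}\subseteq\mathbb{R}^m$, let $N_{\mathcal{U}}(\rho)$ be the least number of open balls of radius $\rho$ that cover it, and set
$$
\underline{\dim}_{\mathrm B}(\mathcal{U})=\liminf_{\rho\to0}\frac{\log N_{\mathcal{U}}(\rho)}{\log(1/\rho)}.
$$
The lower modified Minkowski dimension $\underline{\dim}_{\mathrm{MB}}(\mathcal{U})$ of an arbitrary non-empty set $\mathcal{U}$ is the infimum of $\sup_i\underline{\dim}_{\mathrm B}(\mathcal{U}_i)$ over all countable covers $\{\mathcal{U}_i\}$ of $\mathcal{U}$ by non-empty bounded Borel sets.

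As in [3], we state the theorem with a decoder that is jointly measurable in the matrix and the measurements.

**Theorem 1.** *Let $\mathsf{x}\in\mathbb{R}^m$ be any random vector, and let*
$$
n>\inf\{\underline{\dim}_{\mathrm{MB}}(\mathcal{U}):\operatorname{P}[\mathsf{x}\in\mathcal{U}]=1\}.
$$
*Then there is a Borel map $g\colon\mathbb{R}^{n\times m}\times\mathbb{R}^n\to\mathbb{R}^m$ such that $\operatorname{P}[g(A,A\mathsf{x})\neq\mathsf{x}]=0$ for Lebesgue a.a. $A$. In particular, P1 holds.*

*Proof.*

*Codebook.* By hypothesis, some set $\mathcal{U}$ of probability one is covered by countably many non-empty bounded sets with $\underline{\dim}_{\mathrm B}<n$. List these as $\mathcal{U}_1,\mathcal{U}_2,\dots$, repeating each one infinitely often. Definition 1 gives $\liminf_{\rho\to0}N_{\mathcal{U}_k}(\rho)\rho^n=0$. We can therefore cover $\mathcal{U}_k$ by $N_k$ balls of a common radius $\rho_k>0$ with $N_k(k\rho_k)^n\le2^{-k}$. Assign the tolerance $k\rho_k$ to each of their centers.

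Arrange the centers for $k=1,2,\dots$ in one sequence $c_1,c_2,\dots$, with tolerances $r_1,r_2,\dots$. Then
$$
\sum_j r_j^n<\infty,
\qquad
\liminf_{j\to\infty}\frac{\|x-c_j\|}{r_j}=0\quad\text{for all }x\in\mathcal{U}.
\tag{1}
$$
The second property holds because $x$ lies in $\mathcal{U}_k$ for infinitely many $k$, and each such $k$ supplies a new index $j$ with ratio less than $1/k$.

*Decoder.* Given $(A,y)$, call $j$ *accepted* if
$$
\|y-Ac_j\|\le r_j .
$$
Put $g_0=0$. Let $g_j(A,y)=c_j$ if $j$ is accepted, and $g_j(A,y)=g_{j-1}(A,y)$ otherwise. Set $g=\lim_j g_j$ where this limit exists in $\mathbb{R}^m$, and $g=0$ elsewhere. Acceptance of $j$ is a closed condition on $(A,y)$, so every $g_j$ is Borel, and hence so is $g$.

*Error probability.* Fix $x\in\mathcal{U}$ and take $y=Ax$. Since $\|y-Ac_j\|\le\|A\|\,\|x-c_j\|$, the second part of (1) shows that infinitely many indices are accepted, whatever the matrix $A$.

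Now let $\mathsf{A}$ have i.i.d. standard Gaussian entries. For $v\neq0$, the $n$ entries of $\mathsf{A}v/\|v\|$ are again i.i.d. standard Gaussian. Their density is less than $1/2$, so each lies in $[-t,t]$ with probability at most $t$. Taking $t=r/\|v\|$ gives
$$
\|v\|^n\operatorname{P}\big[\|\mathsf{A}v\|\le r\big]\le r^n\qquad\text{for all }r>0,
\tag{2}
$$
which also holds for $v=0$. Consequently,
$$
\operatorname{E}\Bigg[\sum_{j\text{ accepted}}\|x-c_j\|^n\Bigg]
=\sum_j\|x-c_j\|^n\operatorname{P}\big[\|\mathsf{A}(x-c_j)\|\le r_j\big]
\le\sum_j r_j^n<\infty .
\tag{3}
$$
The series inside the expectation thus converges almost surely, so its terms tend to zero. This means that the accepted codewords converge to $x$. Hence $g(\mathsf{A},\mathsf{A}x)=x$ almost surely.

This holds for every $x\in\mathcal{U}$, and the set $\{(A,x):g(A,Ax)\neq x\}$ is Borel. By Fubini's theorem, $\operatorname{P}[g(A,A\mathsf{x})\neq\mathsf{x}]=0$ for all $A$ outside a set of Gaussian measure zero. Since the Gaussian density is positive, that set has Lebesgue measure zero. ∎

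To see what has been saved, consider the proof in [5], specialized to linear maps. Apart from a covering, a small-ball bound, and Fubini's theorem, which both proofs use, it takes four further steps to reach P1.

1. The set is replaced by a $\sigma$-compact subset, and a lemma on projections shows that the collision event is Borel. Here the error event is Borel because $g$ is.
2. The points competing with $x$ are split according to their distance from $x$, and each part is covered separately. Here one codebook serves all $x$, because the weight $\|x-c_j\|^n$ in (3) cancels the singularity of the small-ball bound.
3. The problem is rescaled to a bounded set of matrices. Here the factor $k$ in the tolerances absorbs $\|A\|$.
4. Almost sure injectivity, the conclusion of [5, Thm. 3.1], must still be converted into a Borel inverse. Here the decoder is already given.

The last two parts of our proof use nothing about $\mathcal{U}$ except (1). They therefore also give the linear case of the strengthening in [5].

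**Corollary 1.** *The conclusion of Theorem 1 holds whenever $\operatorname{P}[\mathsf{x}\in\mathcal{U}]=1$ for some set $\mathcal{U}$ with $\mathscr{H}^n(\mathcal{U})=0$.*

*Proof.* For each $k$, cover $\mathcal{U}$ by countably many open balls with radii $\rho_{k,i}>0$ such that $\sum_i(k\rho_{k,i})^n\le2^{-k}$. Give their centers the tolerances $k\rho_{k,i}$. Any enumeration of the pairs $(k,i)$ then satisfies (1). ∎

The null-space property [2, Prop. 1], on which the original proof rests, is now a by-product.

**Corollary 2.** *If $\mathcal{U}\subseteq\mathbb{R}^m$ and $\underline{\dim}_{\mathrm{MB}}(\mathcal{U})<n$, then $\ker(A)\cap\mathcal{U}\subseteq\{0\}$ for Lebesgue a.a. $A\in\mathbb{R}^{n\times m}$.*

*Proof.* Construct a codebook satisfying (1) as above. Estimate (3) does not require $x\in\mathcal{U}$. With $x=0$, it shows that for a.a. $A$,
$$
\sum_{j:\ \|Ac_j\|\le r_j}\|c_j\|^n<\infty .
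$$
Fix such an $A$ and let $u\in\ker(A)\cap\mathcal{U}$. Along a subsequence with $\|u-c_j\|/r_j\to0$, we have $c_j\to u$ and, eventually, $\|Ac_j\|=\|A(c_j-u)\|\le r_j$. Convergence of the series forces $u=0$. ∎

## III. Converse

This section is independent of the previous one. We derive the converse [2, Thm. 2], proved in [3], by a routine argument from two standard facts.

- **(F1)** A real analytic function on $\mathbb{R}^s$ that is not identically zero vanishes only on a Lebesgue null set [12].
- **(F2)** Let $F$ be a smooth map whose differential has constant rank $d$ near $z\in\mathbb{R}^s$. Then there are arbitrarily small neighborhoods $\psi(\mathcal{Q})$ of $z$, with $\psi$ a diffeomorphism and $\mathcal{Q}\subseteq\mathbb{R}^d\times\mathbb{R}^{s-d}$ an open cube, such that $F(\psi(u,v))$ does not depend on $v$. If $d=s$, then $F$ is one-to-one near $z$. Both statements follow from the rank theorem [13, Thm. 4.12].

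**Theorem 2.** *Let $h\colon\mathbb{R}^s\to\mathbb{R}^m$ be real analytic, with $Dh$ of rank $s$ at some point, and let $\mathcal{D}\subseteq\mathbb{R}^s$ be a measurable set of positive Lebesgue measure. If $A\in\mathbb{R}^{n\times m}$ is one-to-one on $h(\mathcal{D})$, then $n\ge s$.*

*Proof.* Suppose that $n<s$. Put $F=Ah$, and let $d\le n$ be the maximal rank of $DF$. The set $\mathcal{O}$ on which $Dh$ has rank $s$ and $DF$ has rank $d$ is open. Its complement is null by (F1), applied to a non-trivial $s\times s$ minor of $Dh$ and, if $d>0$, to a non-trivial $d\times d$ minor of $DF$.

By (F2), we can cover $\mathcal{O}$ by countably many sets $\mathcal{V}=\psi(\mathcal{Q})$ such that $h$ is one-to-one on $\mathcal{V}$ and $F(\psi(u,v))$ does not depend on $v$. Then $F$ is one-to-one on $\mathcal{D}\cap\mathcal{V}$. Hence $\psi^{-1}(\mathcal{D}\cap\mathcal{V})$ meets each slice $\{u\}\times\mathbb{R}^{s-d}$ in at most one point.

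Diffeomorphisms preserve measurable sets and null sets, and $s-d\ge1$. Fubini's theorem therefore shows that each $\mathcal{D}\cap\mathcal{V}$ is null. Thus $\mathcal{D}$ is null, a contradiction. ∎

In [2], a random vector is called $s$-analytic if every set of positive probability contains a set $h(\mathcal{D})$ as in Theorem 2. The matrix $A$ is one-to-one on the set where a given decoder succeeds. For an $s$-analytic vector and $n<s$, every matrix and every Borel decoder therefore have error probability one.

## IV. Examples

For the two signal models considered in [2, Sec. IV], codebooks satisfying (1) can be written down directly. Let $\mathcal{G}_k=2^{-k}\mathbb{Z}\cap[-k,k]$, a set of at most $3k2^k$ points. In both examples the codewords are listed in stages $k=1,2,\dots$, and those of stage $k$ have tolerance $k2^{-k}$.

**Example 1.** Let $\mathcal{U}=\{x\in\mathbb{R}^m:\|x\|_0\le s\}$ with $1\le s\le m$, and let $n>s$. Stage $k$ consists of the points of $\mathcal{U}$ with entries in $\mathcal{G}_k$. Then
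$$
\sum_j r_j^n\le\binom ms\sum_{k\ge1}(3k2^k)^s(k2^{-k})^n<\infty .
$$
For $x\in\mathcal{U}$ and $k\ge\|x\|$, rounding gives a codeword of stage $k$ within distance $\sqrt{s}\,2^{-k}$ of $x$. Hence (1) holds, and $s+1$ measurements suffice.

**Example 2.** Let $\mathcal{U}$ consist of the Kronecker products $a\otimes b$ of vectors of fixed lengths with $\|a\|_0\le p$ and $\|b\|_0\le q$, where $p,q\ge1$. Every such product has a representation in which one entry of $a$ equals $1$. Stage $k$ consists of the products of this form whose factors have entries in $\mathcal{G}_k$.

There are $O((k2^k)^{p+q-1})$ codewords in stage $k$. Rounding the factors approximates a fixed $x\in\mathcal{U}$ to within $O(2^{-k})$. Hence (1) holds for $n\ge p+q$.

In both examples one decoder serves every distribution on $\mathcal{U}$. Only the exceptional null set of matrices depends on the distribution. The decoder involves an infinite search, and no claim of computational efficiency is made.

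## References

[1] Y. Wu and S. Verdú, "Rényi information dimension: Fundamental limits of almost lossless analog compression," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[2] G. Alberti, H. Bölcskei, C. De Lellis, G. Koliander, and E. Riegler, "Lossless linear analog compression," in *Proc. IEEE ISIT*, 2016. arXiv:1605.00912.

[3] G. Alberti, H. Bölcskei, C. De Lellis, G. Koliander, and E. Riegler, "Lossless analog compression," *IEEE Trans. Inf. Theory*, vol. 65, 2019. arXiv:1803.06887.

[4] D. Stotz, E. Riegler, and H. Bölcskei, "Almost lossless analog signal separation," in *Proc. IEEE ISIT*, 2013. arXiv:1305.3422.

[5] K. Barański, Y. Gutman, and A. Śpiewak, "A probabilistic Takens theorem," *Nonlinearity*, vol. 33, 2020. arXiv:1811.05959.

[6] K. Barański, Y. Gutman, and A. Śpiewak, "Regularity of almost-surely injective projections in Euclidean spaces," arXiv:2301.11918.

[7] E. Tasso, "Besicovitch–Federer projection theorem for measures," arXiv:2511.12636.

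[8] T. M. Cover, "A proof of the data compression theorem of Slepian and Wolf for ergodic sources," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[9] S. Jalali and A. Maleki, "From compression to compressed sensing," *Appl. Comput. Harmon. Anal.*, vol. 40, 2016. arXiv:1212.4210.

[10] B. R. Hunt and V. Yu. Kaloshin, "Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces," *Nonlinearity*, vol. 12, 1999.

[11] C. A. Rogers, *Hausdorff Measures*. Cambridge University Press, 1970.

[12] B. S. Mityagin, "The zero set of a real analytic function," *Math. Notes*, vol. 107, 2020.

[13] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed. Springer, 2013.
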